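\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Chains of large gaps between primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_k(X)$ be the largest $g$ for which some $k$ successive gaps between primes up to $X$ are all at least $g$. Ford, Maynard and Tao proved that
\[ G_k(X) \gg \frac{1}{k^2}\,\frac{\log X\log\log X\log\log\log\log X}{\log\log\log X} \]
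for fixed $k$ and all large $X$. We give a short proof of the slightly stronger estimate
\[ G_k(X)\gg \frac{1}{k^2}\log X\log\log X, \]
again with an absolute and effective constant. The proof weights the rows of the simplest Maier matrix by a variant of a recent sieve weight of OpenAI. It needs no Erd\H{o}s--Rankin construction, hypergraph covering or Bombieri--Vinogradov theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $p_1<p_2<\cdots$ for the primes. This note concerns lower bounds for
\[ G_k(X):=\max_{p_{n+k}\le X}\ \min_{1\le i\le k}\,(p_{n+i}-p_{n+i-1}). \]
For a single gap, Rankin's bound\footnote{Here $\log_j$ is the $j$-fold iterated logarithm. Other notation is collected in Section \ref{not-sec}.} $G_1(X)\gg \log X\log_2X\log_4X/(\log_3X)^2$ from \cite{Rankin} was improved by an unbounded factor in \cite{FGKT} and \cite{May-large}, and then by a factor of $\log_3X$ in \cite{FGKMT}. Two further advances came in 2026: the tilted sieve of GPT-5.6 Sol (see \cite{Freiberg} for an account), and the bound
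\begin{equation}\label{oai}
G_1(X)\gg \frac{\log X(\log_2X)^2\log_4X}{(\log_3X)^2}
\end{equation}
of OpenAI \cite{OAI}.

When $k\ge2$ there is an additional difficulty, since one must produce the primes that separate the gaps. Erd\H{o}s \cite{Erdos} showed that $G_2(X)/\log X$ is unbounded. Maier \cite{Maier} introduced his matrix method to reach Rankin's order of magnitude for every $k$, along a sequence of $X$, and Pintz \cite{Pintz} gained an unbounded factor over this. Ford, Maynard and Tao \cite[Theorem 1]{FMT} then proved that
\begin{equation}\label{fmt}
G_k(X)\gg\frac1{k^2}\,\frac{\log X\log_2X\log_4X}{\log_3X}
\end{equation}
for fixed $k$ and all large $X$, with an absolute effective constant, which Sono \cite{Sono} made explicit. Their proof combines Maier's method with the Erd\H{o}s--Rankin construction, the hypergraph covering theorem of \cite{FGKMT}, and the multidimensional sieve estimates of \cite{May-dense}.

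We shall prove the following statement, which contains \eqref{fmt} because $\log_4X\le\log_3X$.

\begin{thm}\label{main}
For each fixed $k\ge1$ and all sufficiently large $X$,
\[ G_k(X)\gg \frac1{k^2}\log X\log_2X, \]
with an implied constant that is effective and does not depend on $k$.
\end{thm}

The only deep input is Gallagher's prime number theorem of 1970, on which \cite{Maier} and \cite{FMT} also depend. Beyond this we quote only the classical estimates of Chebyshev and Mertens, the prime number theorem, and Selberg's upper bound sieve for an interval. We have aimed for brevity, and for $k=1$ the result is weaker than \eqref{oai}.

The idea is as follows. Let $x\asymp\log X$, and let $\bn\asymp X$ be a random multiple of the product of the primes up to $x$. Among the $y\asymp x\log x$ integers following $\bn$, about $x$ have no prime factor up to $x$, and each of these is prime with probability about $(\log x)/x$. This gives about $\log x$ primes, whereas we want only $O(k)$. The earlier proofs remove the excess by a careful choice of residue classes to the small primes. We keep the zero classes and change the distribution of $\bn$, so that each of these probabilities drops to about $k/x$.

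The weight that does this is adapted from \cite{OAI}; see \cite[\S3]{Rad} for a detailed treatment and an extension. The functions $\psi_d$, the coefficients $1/\log d$ and the truncation by Rankin's trick all come from that construction, where they serve to remove every prime from an interval. We use none of its results, and we add two ingredients. First, a \emph{non-negative} weight has no Fourier coefficient larger than its mean, so Gallagher's theorem counts primes against it directly, however complicated the weight may be (Lemma \ref{transfer}). This extends the usual deduction of Linnik's theorem from Gallagher's. Second, the divisibility pattern of the shifts of $\bn$ is \emph{exactly} an independent model conditioned on a likely event (Lemma \ref{model}), which removes all off-diagonal sums from the analysis. Such conditioning is a familiar device in probabilistic combinatorics \cite{ABT}. The passage from one- and two-point estimates to chains follows \cite{Maier} and \cite{FMT}, and the deletion of one prime to avoid a Siegel zero follows \cite{FGKMT} and \cite{FMT}.

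\subsection{Notational conventions}\label{not-sec}

The parameter $X$ is always large, and the symbols $o(1)$ and $\sim$ refer to $X\to\infty$. All constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute and effective; only the threshold for $X$ depends on $k$. The letter $p$ denotes a prime, $[y]$ is the set of positive integers up to $y$, and $1_E$ is the indicator of $E$. Random variables are printed in boldface.

\section{Siegel zeroes}

We use Gallagher's theorem in the following form.

\begin{lem}[Gallagher]\label{gal}
There are effective absolute constants $c_1,c_2>0$ such that, whenever $\exp(\sqrt{\log X})\le T\le X^{c_1}$,
\begin{equation}\label{gal-eq}
\sum_{\chi}\Big|\sum_{X<p\le2X}\chi(p)\log p\Big|\ll X\exp\Big(-c_2\frac{\log X}{\log T}\Big).
\end{equation}
Here $\chi$ runs over the primitive Dirichlet characters with conductor in $(1,T]$, with at most one exceptional character omitted.
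\end{lem}

\begin{proof}
This is \cite[Theorem 7]{Gal}, with the terms of the trivial and exceptional characters discarded. See also \cite[Lemma 4.3]{MV}.
\end{proof}

Fix an absolute constant $0<c\le\min(c_1,1/4)$ so small that, for $T:=X^c$, the left side of \eqref{gal-eq} is at most $X/4$. Let $B$ be any prime factor of the conductor of the exceptional character, or $B:=2$ if there is no such character. For the rest of the paper we put
\[ x:=\frac18\log T,\qquad Q:=\prod_{\substack{p\le x\\ p\ne B}}p,\qquad P:=\prod_{\substack{x^2<p\le e^x\\ p\ne B}}p. \]
The omission of $B$ changes a Mertens product by a factor of at most $2$. Thus, by the estimates of Chebyshev and Mertens,
\begin{equation}\label{params}
x\asymp\log X,\qquad Q\le e^{2x},\qquad Q/\phi(Q)\asymp\log x.
\end{equation}

Say that a function on $\Z$ has \emph{level $D$} if it is a linear combination of functions, each having a period that divides $PQ$ and is at most $D$. Translation preserves the level, and a product of functions of levels $D_1$ and $D_2$ has level $D_1D_2$. For such a function $w$, let $\langle w\rangle$ be its mean over all residue classes modulo $PQ$, and $\langle w\rangle^*$ its mean over the reduced classes.

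\begin{lem}[Summing a non-negative weight]\label{transfer}
If $w\ge0$ has level $T$, then
\begin{equation}\label{int-sum}
\sum_{X/2<n\le2X}w(n)\asymp X\langle w\rangle
\end{equation}
and
\begin{equation}\label{prime-sum}
\sum_{X<p\le2X}w(p)\gg\frac{X}{\log X}\langle w\rangle^*.
\end{equation}
\end{lem}

\begin{proof}
The Fourier expansion $w(n)=\sum_\alpha b_\alpha e^{2\pi i\alpha n}$ involves only fractions $\alpha\in[0,1)$ with denominator at most $T$. Since $w\ge0$, we have $|b_\alpha|\le b_0=\langle w\rangle$. There are at most $T^2$ such fractions, and for $\alpha\ne0$ the sum of $e^{2\pi i\alpha n}$ over any interval is $O(T)$. The left side of \eqref{int-sum} is therefore $(3X/2+O(T^3))\langle w\rangle$, and $T^3\le X^{3/4}$.

Similarly, on the integers coprime to $PQ$ we have $w=\sum_\chi b_\chi\chi$, where $\chi$ runs over the primitive characters whose conductor divides $PQ$ and is at most $T$. By orthogonality $b_\chi=\langle w\overline\chi\rangle^*$. So the trivial character has coefficient $\langle w\rangle^*$, and $|b_\chi|\le\langle w\rangle^*$ for every $\chi$. The exceptional character does not occur, because $B\nmid PQ$. As primes exceeding $X$ are coprime to $PQ$, our choice of $c$ and the prime number theorem give
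\[ \sum_{X<p\le2X}w(p)\log p\ge\langle w\rangle^*\Big(\sum_{X<p\le2X}\log p-\frac X4\Big)\ge\frac X2\langle w\rangle^*. \qedhere \]
\end{proof}

\section{Thinning the primes in an interval}

Theorem \ref{main} will be deduced from the next result. The uniform distribution on multiples of $Q$ corresponds to $\rho=(\log x)/x$; the point is that $\rho$ can be lowered.

\begin{thm}[Thinning]\label{thin}
There is an absolute constant $0<\eta\le1$ with the following property. Let $\cS\subset[x^2]$ be a non-empty set of at most $\eta x$ integers, all coprime to $Q$, and let $1/x\le\rho\le(\log x)/x$. Then there is a random multiple $\bn$ of $Q$, with values in $(X/2,2X]$, such that
\begin{equation}\label{one}
\PR(\bn+s\text{ is prime})\gg\rho
\end{equation}
for all $s\in\cS$, and
\begin{equation}\label{two}
\PR(\bn+s\text{ and }\bn+s'\text{ are both prime})\ll\rho^2
\end{equation}
for all distinct $s,s'\in\cS$.
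\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{thin}]
By Selberg's sieve (see \cite[\S3.2]{MV-book}), the number of integers coprime to $Q$ in any interval of length $\ell\ge x$ is
\begin{equation}\label{selberg}
\ll \ell\prod_{p\mid Q,\ p\le\sqrt\ell}\Big(1-\frac1p\Big)\ll\frac{\ell}{\log x}.
\end{equation}
Put
\[ y:=\delta x\log x,\qquad \cS:=\{s\in[y]:(s,Q)=1\},\qquad m:=\#\cS, \]
where, using \eqref{selberg}, the absolute constant $\delta>0$ is chosen so that $m\le\eta x$. Since $\cS$ contains every prime in $(x,y]$, we have $m\asymp y/\log x\asymp x$.

Apply Theorem \ref{thin} with $\rho:=Ak/m$, where $A\ge1$ is an absolute constant; this value is in the permitted range once $X$ is large in terms of $k$. Let $\bN$ be the number of primes in $\bn+[y]$. By \eqref{one}, we may fix $A$ so that $\E\bN\ge2k$.

Now let $\eps>0$ depend only on $k$, and let $\bM$ be the number of pairs of distinct primes in $\bn+[y]$ that differ by at most $\eps y$. As $Q\mid\bn$, all primes in $\bn+[y]$ lie in $\bn+\cS$. For large $X$ we have $\eps y\ge x$, so \eqref{selberg} shows that each element of $\cS$ is within $\eps y$ of $O(\eps m)$ others. Hence \eqref{two} gives
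\[ \E\bM\ll\eps m^2\rho^2\ll\eps k^2. \]
Taking $\eps$ to be a small absolute constant times $1/k^2$, we obtain $\E\bM\le1/2$, and so
\[ \E\big(\bN-k(\bM+1)\big)\ge k/2>0. \]

Choose an outcome with $\bN>k(\bM+1)$. List the primes of $\bn+[y]$ in order, and cut the list at each gap of length at most $\eps y$. There are at most $\bM+1$ pieces, so one of them contains at least $k+1$ primes. These are consecutive primes below $3X$, and all gaps between them exceed $\eps y$. Therefore
\[ G_k(3X)\ge\eps y\gg\frac1{k^2}\log X\log_2X, \]
and we conclude by replacing $X$ with $X/3$.
\end{proof}

The last two sections prove Theorem \ref{thin}.

\section{Using an independent model}

Let $\cS$ and $\rho$ be as in Theorem \ref{thin}. Put $m:=\#\cS\le x$ and define $\kappa>0$ by $\rho=\kappa^2(\log x)/x$, so that
\begin{equation}\label{kappa}
1/\log x\le\kappa^2\le1.
\end{equation}
All estimates below are uniform in $\cS$ and $\rho$. The variables $d$ and $u$, with or without subscripts, range over the positive divisors of $P$.

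The weight we attach to an integer $n$ with $Q\mid n$ will depend only on the tuple
\[ \vec u(n):=\big(\gcd(n+s,P)\big)_{s\in\cS}. \]
To model this tuple, set
\[ h(d):=\prod_{p\mid d}\frac1{p-m}, \]
and let $\bu$ be a random divisor of $P$ with $\PR(\bu=u)$ proportional to $h(u)$. Equivalently, the events $p\mid\bu$, for $p\mid P$, are independent, with
\begin{equation}\label{prob-p}
\PR(p\mid\bu)=\frac{h(p)}{1+h(p)}\le\frac2p.
\end{equation}
Let $\vec\bu=(\bu_s)_{s\in\cS}$ consist of independent copies of $\bu$. Let $\cC$ be the set of tuples whose entries are pairwise coprime; we also write $\cC$ for the event $\vec\bu\in\cC$.

\begin{lem}[Exact model]\label{model}
If $\mathbf r$ is uniformly distributed modulo $P$, then $\vec u(\mathbf r)$ has the distribution of $\vec\bu$ conditioned on $\cC$. Moreover $\PR(\cC)=1-o(1)$.
\end{lem}

\begin{proof}
The elements of $\cS$ are distinct modulo each prime $p\mid P$, so $\vec u(\mathbf r)$ always lies in $\cC$. Take $(u_s)\in\cC$, with product $v$. By the Chinese remainder theorem, the number of classes $r$ modulo $P$ with $\vec u(r)=(u_s)$ is
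\[ \prod_{p\mid P/v}(p-m)=\frac1{h(P)}\prod_{s\in\cS}h(u_s), \]
which is proportional to $\PR(\vec\bu=(u_s))$. This proves the first claim. By \eqref{prob-p} and the union bound, the probability that $\cC$ fails is at most a constant times
\begin{equation}\label{collide}
m^2\sum_{p>x^2}\frac1{p^2}\ll\frac1{\log x}. \qedhere
\end{equation}
\end{proof}

The model has a convenient orthogonal basis. For $p\mid P$, let $\psi_p(u):=-1$ if $p\mid u$, and $\psi_p(u):=h(p)$ otherwise. By \eqref{prob-p}, $\psi_p(\bu)$ has mean $0$ and variance $h(p)$. So the functions $\psi_d:=\prod_{p\mid d}\psi_p$ satisfy
\begin{equation}\label{orth}
\E\,\psi_d(\bu)\psi_{d'}(\bu)=h(d)1_{d=d'},\qquad \psi_d(1)=h(d).
\end{equation}
We need just one estimate for the coefficients $h(d)$, namely
\begin{equation}\label{L-bound}
L(t):=\sum_{d\le t}h(d)\gg\frac{\log t}{\log x}\qquad(1\le t\le e^x).
\end{equation}
To see this, group the integers $n\le t$ according to $d=\gcd(n,P)$. Since $h(d)\ge1/\phi(d)$, we get
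\[ \log t\le\sum_{n\le t}\frac1n\le\sum_{d\le t}\frac1{\phi(d)}\prod_{p\le x^2\text{ or }p=B}\Big(1-\frac1p\Big)^{-1}\ll L(t)\log x. \]

For a real function $\Phi$ of a tuple, write $\|\Phi\|^2:=\E\,\Phi(\vec\bu)^2$, and likewise for a function of a single divisor. For $J\subset\cS$, let $\Phi_J$ be the function obtained from $\Phi$ by setting $u_s=1$ for all $s\in J$. By independence,
\begin{equation}\label{cond}
\|\Phi_J\|^2=\E\big(\Phi(\vec\bu)^2\ \big|\ \bu_s=1\text{ for all }s\in J\big).
\end{equation}
We can now reduce Theorem \ref{thin} to a statement about independent random variables.

\begin{thm}[Existence of a thinning weight]\label{weight}
Suppose that $m\le\eta x$, where $\eta>0$ is a small enough absolute constant. Then there is a real linear combination $W$ of the functions $\prod_{s\in\cS}\psi_{d_s}(u_s)$ with $\prod_{s\in\cS}d_s\le e^x$, such that
\begin{equation}\label{norms}
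\|W_J\|\sim\|(W1_\cC)_J\|\sim\kappa^{\#J}
\end{equation}
for every $J\subset\cS$ with $0\le\#J\le2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thin}, assuming Theorem \ref{weight}]
Define
\[ w(n):=1_{Q\mid n}\,W(\vec u(n))^2. \]
The function $n\mapsto\psi_d(\gcd(n+s,P))$ has period $d$. Hence $W(\vec u(n))$ has level $e^x$, and $w$ has level $Qe^{2x}\le T$. By the Chinese remainder theorem, Lemma \ref{model}, and \eqref{norms} with $J=\emptyset$,
\[ \langle w\rangle=\frac1Q\,\E\big(W(\vec\bu)^2\ \big|\ \cC\big)=\frac{\|W1_\cC\|^2}{Q\,\PR(\cC)}\sim\frac1Q. \]
So \eqref{int-sum} gives $Z:=\sum_{X/2<n\le2X}w(n)\asymp X/Q$. We let $\bn$ take each value $n\in(X/2,2X]$ with probability $w(n)/Z$.

To prove \eqref{one}, fix $s\in\cS$ and put $w_s(n):=w(n-s)$. The class of $s$ modulo $Q$ is reduced, and $n$ is coprime to $P$ exactly when the entry of $\vec u(n-s)$ indexed by $s$ equals $1$. Thus Lemma \ref{model}, \eqref{cond} and \eqref{norms} give
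\[ \langle w_s\rangle^*=\frac{\E\big(W(\vec\bu)^2\ \big|\ \cC,\ \bu_s=1\big)}{\phi(Q)}\ge\frac{\|(W1_\cC)_{\{s\}}\|^2}{\phi(Q)}\gg\frac{\kappa^2}{\phi(Q)}. \]
If $X<p\le2X$ then $X/2<p-s\le2X$. Hence, by \eqref{prime-sum} and \eqref{params},
\[ \PR(\bn+s\text{ is prime})\ge\frac1Z\sum_{X<p\le2X}w_s(p)\gg\frac{Q}{\phi(Q)}\,\frac{\kappa^2}{\log X}\gg\rho. \]

To prove \eqref{two}, we use Selberg's weight
\[ g:=\frac1{L(e^x)}\sum_{d\le e^x}\psi_d. \]
By \eqref{orth} and \eqref{L-bound}, $g(1)=1$ and $\|g\|^2=1/L(e^x)\ll(\log x)/x$. Let $J:=\{s,s'\}$, and put
\[ W'(\vec u):=W_J(\vec u)\,g(u_s)\,g(u_{s'}),\qquad w'(n):=1_{Q\mid n}\,W'(\vec u(n))^2. \]
Then $w'\ge0$ has level $Qe^{6x}\le T$. If $n>X/2$ and both $n+s$ and $n+s'$ are prime, then both are coprime to $P$, and so $w'(n)=w(n)$. By \eqref{int-sum} and Lemma \ref{model}, the probability in \eqref{two} is therefore at most
\[ \frac1Z\sum_{X/2<n\le2X}w'(n)\ll Q\langle w'\rangle=\E\big(W'(\vec\bu)^2\ \big|\ \cC\big)\ll\|W'\|^2. \]
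The three factors of $W'$ depend on disjoint sets of coordinates. So, by independence and \eqref{norms},
\[ \|W'\|^2=\|W_J\|^2\|g\|^4\ll\kappa^4\Big(\frac{\log x}x\Big)^2=\rho^2. \qedhere \]
\end{proof}

Only Theorem \ref{weight} is now left to prove.

\section{Constructing the sieve weight}

If $\|f\|=1$ and $f(1)=\kappa$, then the product $\prod_sf(u_s)$ has the norms we want. To be able to truncate this product at $e^x$, we need each of its $m\le\eta x$ factors to contribute only $O(1)$ to $\sum_s\log d_s$ on average. This is the meaning of \eqref{cost} below.

\begin{lem}[One coordinate]\label{local}
Let $R:=e^{\sqrt x}$. There is a real function $f=\sum_{d\le R}a_d\psi_d$ with $\|f\|=1$ and $f(1)=\kappa$, such that
\begin{equation}\label{cost}
\sum_{d\le R}a_d^2h(d)\log d\le K
\end{equation}
for an absolute constant $K\ge1$ (not depending on $\eta$), and
\begin{equation}\label{hit}
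\E\,f(\bu)^21_{p\mid\bu}\le 8/p\qquad\text{for all }p\mid P.
\end{equation}
\end{lem}

\begin{proof}
Every $d>1$ exceeds $x^2$ and satisfies $1/\log d\ge\int_d^R dt/(t\log^2t)$ if $d\le R$. So \eqref{L-bound} gives
\[ H:=\sum_{1<d\le R}\frac{h(d)}{\log d}\ge\int_{x^2}^R\frac{L(t)-1}{t\log^2t}\,dt\gg\frac{\log_2R-\log_2(x^2)-O(1)}{\log x}\gg1. \]
Fix an absolute constant $K\ge1$ with $1/H\le K$. For $0\le\tau\le1/H$, consider
\[ f_\tau:=1-\tau\sum_{1<d\le R}\frac{\psi_d}{\log d}. \]
By \eqref{orth}, $\|f_\tau\|\ge1$ and $f_\tau(1)=1-\tau H$. The ratio $f_\tau(1)/\|f_\tau\|$ is continuous in $\tau$, and it equals $1$ at $\tau=0$ and $0$ at $\tau=1/H$. Choose $\tau$ so that it equals $\kappa$, and put $f:=f_\tau/\|f_\tau\|$. The sum in \eqref{cost} is then at most $\tau^2H\le1/H\le K$.

Set $a_d:=0$ for $d>R$, and let $p\mid P$. Since $\tau\le K\le\log p$, we have $|a_{pd}|\le|a_d|$ for every $d\mid P/p$, including $d=1$. On the event $p\mid\bu$ we have $f(\bu)=\sum_{d\mid P/p}(a_d-a_{pd})\psi_d(\bu)$, and the right side is independent of that event. Hence \eqref{prob-p} and \eqref{orth} give
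\[ \E\,f(\bu)^21_{p\mid\bu}\le\frac2p\sum_{d\mid P/p}(a_d-a_{pd})^2h(d)\le\frac8p\|f\|^2=\frac8p. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
Take $\eta:=1/(4K)$. With $f$ as in Lemma \ref{local}, let
\[ F(\vec u):=\prod_{s\in\cS}f(u_s)=\sum_{(d_s)}\ \prod_{s\in\cS}a_{d_s}\psi_{d_s}(u_s), \]
and let $W$ be the part of the last sum in which $\prod_sd_s\le e^x$.

We first check \eqref{norms} with $F$ in place of $W$. By independence, $\|F_J\|=\kappa^{\#J}$. The function $(1_\cC)_J$ vanishes only when some prime $p\mid P$ divides two coordinates outside $J$. So the union bound, \eqref{hit} and \eqref{collide} give
\[ 0\le\|F_J\|^2-\|(F1_\cC)_J\|^2\le\kappa^{2\#J}m^2\sum_{p>x^2}\Big(\frac8p\Big)^2=o(\kappa^{2\#J}), \]
as required.

Next we bound $F-W$ by Rankin's trick. Put $\sigma:=1/\sqrt x$. For $d\le R$ we have $0\le\sigma\log d\le1$, and hence $d^\sigma\le1+2\sigma\log d$. By \eqref{orth} and \eqref{cost},
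\begin{align*}
\|F-W\|^2&=\sum_{\prod_sd_s>e^x}\ \prod_{s\in\cS}a_{d_s}^2h(d_s)\le e^{-\sigma x}\Big(\sum_{d\le R}a_d^2h(d)d^\sigma\Big)^m\\
&\le e^{-\sigma x}(1+2K\sigma)^m\le e^{-\sigma(x-2Km)}\le e^{-\sqrt x/2}.
\end{align*}

Finally, \eqref{prob-p} and Mertens' theorem give $\PR(\bu=1)\ge\prod_{p\mid P}(1-2/p)\gg x^{-2}$. For $\#J\le2$, it follows from \eqref{cond} and \eqref{kappa} that
\[ \|(F-W)_J\|\le\PR(\bu=1)^{-\#J/2}\,\|F-W\|\ll x^2e^{-\sqrt x/4}=o(\kappa^{\#J}). \]
The same bound holds for $\|((F-W)1_\cC)_J\|$, which is no larger. The triangle inequality now transfers \eqref{norms} from $F$ to $W$.
\end{proof}

This completes the proof of Theorem \ref{thin}, and with it that of Theorem \ref{main}.

\end{document}
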